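\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{result}[theorem]{Result}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}

\title{From Coulomb gases to random analytic functions:\\ when do particles leave the wall?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{The road to the results}

Put $n$ equal charges in the unit disk, with nothing inside to neutralize them. They repel one another, and most of them end up within a distance of order $1/n$ from the boundary. This paper is about those that stay behind. Fix $\beta>0$ and $a>-1$, and let $\P_n$ be the law of $n$ points in the disk with density
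\begin{equation}\label{eq:gas}
 \frac1{Z_n}\prod_{i<j}|z_i-z_j|^{\beta}\prod_{j=1}^n(1-|z_j|^2)^a .
\end{equation}
For $a=0$ this is the two-dimensional Coulomb gas at inverse temperature $\beta$, confined by a hard wall. Physicists know it as the gas of counter-ions inside a uniformly charged circle. Three questions come up at once.
\begin{enumerate}
\item Does a fixed compact subset of the disk still contain particles as $n\to\infty$?
\item How does the density fall off with the distance from the wall?
\item What does the configuration away from the wall converge to?
\end{enumerate}
For $\beta=2$ the gas is determinantal and all three answers are known. As far as we know, even the first question has been open at every other temperature. We prove the following.
\begin{itemize}
\item Particles stay behind if and only if $\beta<2a+4$. For the plain hard wall, there is thus a transition at $\beta=4$.
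\item On both sides of the transition we find the density, up to constant factors, at all distances from the wall.
\item For $\beta<2a+4$, a power of $n$ times the Blaschke product of the particles has nontrivial limits along subsequences. We find this power, and the exact growth rate of the zero sets of the limits.
\end{itemize}
The rest of this section gives the context and explains where the threshold comes from. The proofs do not depend on it, except for the notation.

\vspace{2mm}
\noindent{\bf Notations:} $\D$ is the unit disk, $D(z,r)$ is the disk of radius $r$ about $z$, and $m$ is Lebesgue measure. We write
\[
 \delta(z)=1-|z|^2,\qquad \alpha=\frac{2a+4}{\beta}-1,\qquad\text{so that}\quad \frac{\alpha\beta}2=a+2-\frac\beta2 .
\]
The first intensity of $\P_n$ with respect to $m$ is $\rho_n$. To a configuration we attach
\[
 p(z)=\prod_j(z-z_j),\qquad q(z)=\prod_j|1-\bar zz_j|,\qquad B(z)=\prod_j\frac{z-z_j}{1-\bar z_jz}.
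\]
Thus $|p|=q|B|$. The relations $\lesssim$, $\asymp$ and $O(\cdot)$ involve constants that depend only on $\beta$, $a$ and parameters declared to be fixed. Throughout, $n$ is large.

\vspace{3mm}
Our starting point is the following pair of results for $\beta=2$, where $\alpha=a+1$.

\begin{result}[\.Zyczkowski and Sommers \cite{ZS}]
Let $\beta=2$ and let $\alpha$ be a positive integer. Then \eqref{eq:gas} is the law of the eigenvalues of the $n\times n$ corner of a Haar unitary matrix of size $n+\alpha$.
\end{result}

\begin{result}[Krishnapur \cite{Kr}]\label{res:kr}
In the same setting, $n^{\alpha/2}B(z)$ converges in distribution to $\det(G_0+zG_1+z^2G_2+\cdots)$, where the $G_k$ are independent $\alpha\times\alpha$ matrices with i.i.d.\ standard complex Gaussian entries. The zeros of the limit form a determinantal process with intensity $\alpha/(\pi\delta^2)$.
\end{result}

The law of the zeros for $\alpha=1$ is due to Peres and Vir\'ag \cite{PV}. Determinantal limits of this kind were later found for the outliers of many weakly confined gases, by Butez and Garc\'ia-Zelada \cite{BG} and by Butez, Garc\'ia-Zelada, Nishry and Wennman \cite{BGNW}. Johansson and Viklund \cite{JV} studied the free energy of the gas with a hard wall in a Jordan domain. These results are for $\beta=2$. The $\beta$-deformation of truncated unitary matrices found by Killip and Kozhan \cite{KK} has a different pair interaction from \eqref{eq:gas}.

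For general $\beta$, the local laws and fluctuation theorems of \cite{LS,BBNY,AS} concern regions where the equilibrium measure has positive density. Here it vanishes in the whole open disk. The estimates of Lieb, Rougerie and Yngvason \cite{LRY} and of Thoma \cite{Th} bound the number of particles from above, and so cannot show that a region is occupied. In physics, the question is whether the inverse square decay of the density predicted by mean field theory survives at strong coupling. \v{S}amaj and Trizac \cite{ST} studied this for a straight wall, exactly at $\beta=2$ and with finitely many particles at $\beta=4,6$. Their computations indicate that it fails at $\beta=6$.

We take two ideas from \cite{Kr}. One is to study the normalized Blaschke product in place of the points. The other is to let the automorphisms of the disk dictate the parameter.

\vspace{2mm}
\noindent{\bf What invariance predicts:} An automorphism $\varphi$ of $\D$ satisfies
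\[
 |\varphi(z)-\varphi(w)|^2=|\varphi'(z)||\varphi'(w)||z-w|^2,\qquad \delta(\varphi(z))=|\varphi'(z)|\delta(z).
\]
Substituting $\varphi(z_j)$ for $z_j$ in \eqref{eq:gas} therefore multiplies the measure by
\[
 \prod_j|\varphi'(z_j)|^{\beta(n-1)/2+a+2}=\prod_j|\varphi'(z_j)|^{\beta(n+\alpha)/2}.
\]
So for every $\beta$ the gas transforms as if it had $n+\alpha$ particles, just as the corner of a unitary matrix of size $n+\alpha$ does. This suggests that $n^{\alpha/2}B$ is still the right object. Since $|B|\le1$, it also suggests that the picture must break down when $\alpha\le0$.

Both guesses are correct. Without determinantal formulas, we prove them in three steps. First we find the moments of $q$ up to constant factors, from a Ward identity for vector fields that generalize those of the automorphisms. By adding one particle, we deduce that $B'$ is rarely small at the zeros of $B$. Finally, the partial fraction expansion of $1/B$ shows that $B$ itself is rarely small.

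\section{Statements of results}

\begin{theorem}\label{thm:profile}
Let $\beta>0$ and $a>-1$. If $\beta\ne2a+4$, then uniformly in $z\in\D$ and large $n$,
\begin{equation}\label{eq:profile}
 \rho_n(z)\asymp \frac{n^{a+2}\,\delta(z)^a}{(1+n\delta(z))^{\max\{a+2,\ \beta/2\}}}.
\end{equation}
If $\beta=2a+4$, then $\rho_n\to0$ uniformly on compact subsets of $\D$.

Consequently, the probability that a fixed closed disk in $\D$ contains a particle stays bounded away from zero if $\beta<2a+4$, and tends to zero if $\beta\ge2a+4$.
\end{theorem}

\begin{theorem}\label{thm:function}
Let $\beta<2a+4$, and put $\f_n=n^{\alpha/2}B$ and $\sigma=\min\{1,\beta\}$.
\begin{enumerate}
\item Uniformly for $\delta(z)\ge1/n$,
\begin{equation}\label{eq:moments}
 \E_n|\f_n(z)|^{\beta}\lesssim\delta(z)^{-\alpha\beta/2},\qquad
 \E_n|\f_n(z)|^{-\sigma}\lesssim\delta(z)^{\alpha\sigma/2}.
\end{equation}
\item Uniformly for $r>0$ with $1-r^2\ge1/n$,
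\begin{equation}\label{eq:count}
 \E_n\sum_j\log^+\frac r{|z_j|}=\frac\alpha2\log\frac1{1-r^2}+O(1).
\end{equation}
\item The functions $\f_n$ are tight for locally uniform convergence in $\D$. If $\f$ is the limit along a subsequence, then $\f(0)\neq0$ almost surely, and along that subsequence the gas converges in distribution to the zero set of $\f$. Almost surely,
\[
 \sum_{\f(\zeta)=0}\log^+\frac r{|\zeta|}\sim\frac\alpha2\log\frac1{1-r^2}\qquad\text{as }r\to1 .
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:function} and the case $\alpha>0$ of Theorem~\ref{thm:profile} are proved in section~\ref{sec:below}, and the case $\alpha\le0$ in section~\ref{sec:above}. Both sections use the estimates of section~\ref{sec:adding}. These rest on two lemmas whose proofs are postponed to sections~\ref{sec:crowd} and~\ref{sec:ward}.

\begin{remark}
Take $a=0$ and $\delta\ge1/n$. Then
\[
 \rho_n\asymp\delta^{-2}\quad(\beta<4),\qquad\qquad \rho_n\asymp n^{2-\beta/2}\delta^{-\beta/2}\quad(\beta>4).
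\]
The mean field equation $\Delta\log\rho=2\pi\beta\rho$ has the solution $4/(\pi\beta\delta^2)$. Its exponent is therefore right for $\beta<4$ and wrong for $\beta>4$. Its coefficient is never right. Indeed, the intensity that produces the main term of \eqref{eq:count} is $\alpha/(\pi\delta^2)$, which is smaller by the factor $1-\beta/4$.
\end{remark}

\begin{remark}
Unlike Result~\ref{res:kr}, Theorem~\ref{thm:function} does not identify the limit, and we do not prove that the limit is unique. The constant $\alpha/\pi$ is obtained only in the averaged sense of \eqref{eq:count}.
\end{remark}

\section{Adding one particle}\label{sec:adding}

By a \emph{field} we mean a function
\[
 h(z)=t_1\log|1-\bar u_1z|+t_2\log|1-\bar u_2z|,\qquad u_1,u_2\in\D,\quad t_1,t_2\in[-2\beta,2\beta].
\]
Let $\P_n^h$ be the law whose density with respect to $\P_n$ is proportional to $\exp\sum_jh(z_j)=q(u_1)^{t_1}q(u_2)^{t_2}$. Let $\rho_n^h$ be its first intensity. Constants never depend on the field.

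The first lemma says that hyperbolic balls are not overcrowded. Let $N(z)$ be the number of particles in $D(z,\delta(z)/4)$. On this disk $\delta$ is within a factor $2$ of $\delta(z)$.

\begin{lemma}\label{lem:crowd}
For each fixed $k\ge1$, every field $h$ and every $z\in\D$,
\[
 \E_n^hN(z)^k\lesssim1,\qquad \rho_n^h(z)\lesssim\delta(z)^{-2}.
\]
\end{lemma}

The second lemma describes how the gas responds to a field. For $w\in\D$ put
\[
 M(w)=\sum_j\frac{z_j}{1-wz_j},\qquad M_h(w)=-\frac1\beta\sum_{k=1}^2\frac{t_ku_k}{1-wu_k}.
\]
We write $\partial_j$ and $\bar\partial_j$ for the derivatives in $z_j$ and $\bar z_j$.

\begin{lemma}\label{lem:ward}
There is a constant $\kappa_0>e$ with the following property. Let $w\in\D$ satisfy $x:=\delta(w)\ge\kappa_0/n$. Then there is an operator $\cD=\sum_j\big(v(z_j)\partial_j+\tilde v(z_j)\bar\partial_j\big)$, with
\begin{equation}\label{eq:vbounds}
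 |v|+|\tilde v|\lesssim x^{-1},\qquad |v(z)\bar z+\tilde v(z)z|\lesssim\delta(z)x^{-2},
\end{equation}
such that for every field with $|u_1|,|u_2|\le|w|$ and every $C^1$ function $\Phi$ on $\overline\D{}^n$,
\[
 \Big|\E_n^h\big[(M(w)-M_h(w))\Phi\big]\Big|\lesssim\frac{\log^2(nx)}{nx^2}\|\Phi\|_\infty+\frac1n\E_n^h|\cD\Phi| .
\]
\end{lemma}

It follows that $\log q$ has the exponential moments of a Gaussian field, up to constant factors, all the way down to distance $1/n$ from the wall.

\begin{lemma}\label{lem:gauss}
If $\delta(u_1),\delta(u_2)\ge\kappa_0/n$ and $|t_1|,|t_2|\le2\beta$, then
\[
 \E_n\big[q(u_1)^{t_1}q(u_2)^{t_2}\big]\asymp\prod_{k,l=1}^2|1-\bar u_ku_l|^{-t_kt_l/(2\beta)} .
\]
In particular $\E_nq(u)^{\pm\beta}\asymp\delta(u)^{-\beta/2}$ when $\delta(u)\ge\kappa_0/n$.
\end{lemma}

\begin{proof}
Write $u_k=|u_k|e_k$ with $|e_k|=1$. Move the two points out from the origin by setting $u_k(r)=\min\{r,|u_k|\}e_k$, and let $h_r$ be the corresponding field. At $r=0$ both sides equal $1$. We have
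\begin{equation}\label{eq:dlogq}
 \frac{d}{dr}\log q(re_k)=-\Re\big[\bar e_kM(r\bar e_k)\big].
\end{equation}
So the logarithmic derivative of the left side is
\[
 -\sum_{k:\,|u_k|>r}t_k\Re\big[\bar e_k\,\E_n^{h_r}M(r\bar e_k)\big].
\]
That of the right side is the same expression with $M_{h_r}$ in place of $\E_n^{h_r}M$. Since $|u_l(r)|\le r$, Lemma~\ref{lem:ward} applies with $w=r\bar e_k$ and $\Phi=1$. The two derivatives therefore differ by $O(\log^2(nx)/(nx^2))$, where $x=1-r^2$. The integral of this error in $r$ is bounded, because $\int_{\kappa_0}^\infty y^{-2}\log^2y\,dy<\infty$.
\end{proof}

Put $\kappa=2\kappa_0$, so that Lemma~\ref{lem:gauss} may be used with $n-1$, $n$ or $n+1$ particles at points where $\delta\ge\kappa/n$. For $\zeta\in\D$, let $\hat\zeta$ be the point on the same radius with $\delta(\hat\zeta)=\max\{\delta(\zeta),\kappa/n\}$. For $|y|\le1$, the function $|1-ry|^2/r$ is decreasing in $r\in(0,1]$. Hence for every configuration of at most $n$ points,
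\begin{equation}\label{eq:hat}
 q(\zeta)\lesssim q(\hat\zeta).
\end{equation}

Let $\lambda_n=nZ_{n-1}/Z_n$. Singling out one particle in \eqref{eq:gas} gives, for measurable $\Psi\ge0$,
\begin{equation}\label{eq:insert}
 \E_n\sum_j\Psi\big(z_j;\{z_i\}_{i\ne j}\big)=\lambda_n\int_\D\delta(\zeta)^a\,\E_{n-1}\big[|p(\zeta)|^\beta\,\Psi(\zeta;\cdot)\big]\,dm(\zeta).
\end{equation}
In particular $\rho_n(z)=\lambda_n\delta(z)^a\,\E_{n-1}|p(z)|^\beta$.

\begin{lemma}\label{lem:lambda}
We have $\lambda_n\asymp n^{\alpha\beta/2}$. For each fixed $A>0$, we have $\rho_n(z)\asymp n^{a+2}\delta(z)^a$ in the region $\delta(z)\le A/n$.
\end{lemma}

\begin{proof}
We claim that $\E_{n-1}|p(z)|^\beta\asymp n^{\beta/2}$ in this region. The upper bound follows from $|p|\le q$, \eqref{eq:hat} and Lemma~\ref{lem:gauss}.

For the lower bound, rotation invariance lets us replace values by means over circles. The mean of $|p|^\beta$ over $|z|=r$ is at least $r^{(n-1)\beta}$ times its mean over $|z|=1$, by subharmonicity applied to the reversed polynomial. On the unit circle $|p|=q$, and $q^\beta$ is subharmonic. So for a point $u$ with $\delta(u)=\kappa/n$,
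\[
 \E_{n-1}|p(z)|^\beta\gtrsim\E_{n-1}q(1)^\beta\ge\E_{n-1}q(u)^\beta\asymp n^{\beta/2}.
\]
This proves the claim, and shows that $\rho_n\asymp\lambda_nn^{\beta/2}\delta^a$ in the region.

By Lemma~\ref{lem:crowd}, if $A$ is a large enough constant, the expected number of particles in the region lies between $n/2$ and $n$. Integrating, we get $n\asymp\lambda_nn^{\beta/2}n^{-a-1}$. Both assertions follow.
\end{proof}

Put
\begin{equation}\label{eq:omega}
 \omega(\zeta)=\frac{n^{a+2}\delta(\zeta)^a}{(1+n\delta(\zeta))^{\beta/2}}\le\frac{(n\delta(\zeta))^{\alpha\beta/2}}{\delta(\zeta)^2},
\end{equation}
and let $h_z$ be the field $\beta\log|1-\bar z\,\cdot|$. Since $|p|=q|B|$, Lemmas~\ref{lem:gauss} and~\ref{lem:lambda} give
\begin{equation}\label{eq:rho}
 \rho_n(z)\asymp\omega(z)\,\E_{n-1}^{h_z}|B(z)|^\beta\qquad\text{for }\delta(z)\ge\kappa/n .
\end{equation}

Let $B_j$ be the Blaschke product of all the particles except $z_j$. Then $|B'(z_j)|=|B_j(z_j)|/\delta(z_j)$, so the next lemma controls $B'$ at the zeros of $B$.

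\begin{lemma}\label{lem:key}
Let $h=0$, or $h=h_u$ with $\delta(u)\ge\kappa/n$. For every measurable $\phi\ge0$,
\[
 \E_n^h\sum_j\frac{\phi(z_j)}{|B_j(z_j)|^{\beta}}\lesssim\int_\D\phi\,\omega\,dm .
\]
In particular $\rho_n^h\lesssim\omega$.
\end{lemma}

\begin{proof}
Write $h=t\log|1-\bar u\,\cdot|$ with $t\in\{0,\beta\}$, taking $u=0$ if $t=0$. By \eqref{eq:insert}, the left side equals
\[
 \frac{\lambda_n}{\E_nq(u)^t}\int_\D\phi(\zeta)\delta(\zeta)^a|1-\bar u\zeta|^t\,\E_{n-1}\big[q(u)^tq(\zeta)^\beta\big]\,dm(\zeta).
\]
By \eqref{eq:hat} and Lemma~\ref{lem:gauss},
\[
 \frac{\E_{n-1}[q(u)^tq(\zeta)^\beta]}{\E_nq(u)^t}\lesssim\delta(\hat\zeta)^{-\beta/2}|1-\bar u\hat\zeta|^{-t}.
\]
We have $|1-\bar u\zeta|\lesssim|1-\bar u\hat\zeta|$, because $|\zeta-\hat\zeta|\le\kappa/n\le\delta(u)$. Also $\delta(\hat\zeta)\asymp\delta(\zeta)+1/n$. Now use Lemma~\ref{lem:lambda}. The last assertion holds because $|B_j|\le1$.
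\end{proof}

\section{Below the threshold}\label{sec:below}

In this section $\alpha>0$. The main step is to pass from the derivative of $B$ at its zeros to the value of $B$ at a given point.

\begin{lemma}\label{lem:negative}
Let $z\in\D$ and $x=\delta(z)$. Let $h=0$, or let $h=h_z$ and $x\ge\kappa/n$. Then
\[
 \E_n^h|B(z)|^{-\sigma}\lesssim1+(nx)^{\alpha\sigma/2}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=\sigma(1+\alpha/2)-2$. If $\sigma=1$ then $\gamma=\alpha/2-1$, and if $\sigma=\beta$ then $\gamma=a+\beta/2$. In both cases $\gamma>-1$. Fix an integer $L\ge1$ with $\sigma L>\gamma+2$, and let
\[
 k(\zeta)=\Big(\frac{x}{1-\bar z\zeta}\Big)^L .
\]
Note that $k(z)=1$. Almost surely the points $z,z_1,\dots,z_n$ are distinct, and the residue theorem gives
\[
 \frac1{B(z)}=\frac1{2\pi i}\int_{|\zeta|=1}\frac{k(\zeta)\,d\zeta}{(\zeta-z)B(\zeta)}-\sum_j\frac{k(z_j)}{(z_j-z)B'(z_j)} .
\]
On the unit circle $|B|=1$ and $|\zeta-z|=|1-\bar z\zeta|$, so the integral is $O(1)$. Since $\sigma\le1$,
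\begin{equation}\label{eq:partial}
 |B(z)|^{-\sigma}\lesssim1+\sum_j\Big(\frac{|k(z_j)|\,\delta(z_j)}{|z_j-z|}\Big)^\sigma|B_j(z_j)|^{-\sigma}.
\end{equation}

For all $y,\theta>0$ we have $y^{-\sigma}\le\theta^\sigma+\theta^{\sigma-\beta}y^{-\beta}$. Take $y=|B_j(z_j)|$ and $\theta=(n\delta(z_j))^{\alpha/2}$. Bound the first resulting term by Lemma~\ref{lem:crowd}, and the second by Lemma~\ref{lem:key} and \eqref{eq:omega}. This gives, for every $\phi\ge0$,
\[
 \E_n^h\sum_j\phi(z_j)|B_j(z_j)|^{-\sigma}\lesssim\int_\D\phi\,(n\delta)^{\alpha\sigma/2}\delta^{-2}\,dm .
\]
So the sum in \eqref{eq:partial} has expectation at most a constant times
\[
 n^{\alpha\sigma/2}x^{\sigma L}\int_\D\frac{\delta(\zeta)^\gamma\,dm(\zeta)}{|1-\bar z\zeta|^{\sigma L}|\zeta-z|^\sigma}.
\]
The part of the integral over $D(z,x/4)$ is $O(x^{\gamma+2-\sigma L-\sigma})$. Outside this disk $|\zeta-z|\asymp|1-\bar z\zeta|$. There the same bound follows from the standard estimate
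\[
 \int_\D\frac{\delta(\zeta)^\gamma\,dm(\zeta)}{|1-\bar z\zeta|^{\gamma+2+c}}\lesssim x^{-c}\qquad(\gamma>-1,\ c>0\text{ fixed}),
\]
see \cite[Theorem 1.7]{HKZ}. As $\gamma+2-\sigma=\alpha\sigma/2$, the lemma follows.
\end{proof}

\begin{proof}[{\bf Proof of \eqref{eq:profile} for $\alpha>0$}]
Let $x=\delta(z)$. Lemma~\ref{lem:lambda} covers the range $x\le2\kappa/n$. For $x>2\kappa/n$ we must show that $\rho_n(z)\asymp x^{-2}$. The upper bound is in Lemma~\ref{lem:crowd}. By Jensen's inequality and Lemma~\ref{lem:negative} for $n-1$ particles,
\[
 \E_{n-1}^{h_z}|B(z)|^\beta\ge\big(\E_{n-1}^{h_z}|B(z)|^{-\sigma}\big)^{-\beta/\sigma}\gtrsim(nx)^{-\alpha\beta/2}.
\]
In this range $\omega(z)\asymp(nx)^{\alpha\beta/2}x^{-2}$, so \eqref{eq:rho} gives the lower bound.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:function}}]
The second bound in \eqref{eq:moments} is Lemma~\ref{lem:negative} with $h=0$. The first follows from $|B|\le1$ when $x=\delta(z)\le\kappa/n$. For larger $x$, put $n+1$ particles in the field $-h_z$, which cancels the factor $q(z)^\beta$ in $|p(z)|^\beta$. By \eqref{eq:insert} and Lemmas~\ref{lem:gauss} and~\ref{lem:lambda},
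\[
 \rho_{n+1}^{-h_z}(z)=\lambda_{n+1}\,x^{a-\beta}\,\frac{\E_n|B(z)|^\beta}{\E_{n+1}q(z)^{-\beta}}\asymp x^{a-\beta/2}\,\E_n|\f_n(z)|^\beta .
\]
The left side is $O(x^{-2})$ by Lemma~\ref{lem:crowd}. This proves \eqref{eq:moments}.

Jensen's inequality, applied to both bounds in \eqref{eq:moments}, gives
\[
 \E_n\log|\f_n(z)|=\frac\alpha2\log\frac1{\delta(z)}+O(1).
\]
Subtracting the value at $z=0$ and using Jensen's formula, we obtain \eqref{eq:count}.

Since $|\f_n|^\beta$ is subharmonic, the first bound in \eqref{eq:moments} bounds $\E_n\sup_K|\f_n|^\beta$ for every compact $K\subset\D$. Tightness follows from Montel's theorem. By Fatou's lemma any limit $\f$ satisfies \eqref{eq:moments} at every $z\in\D$. In particular $\f(0)\ne0$ almost surely, and the zeros converge by Hurwitz's theorem.

Finally, let $J(r)$ be the mean of $\log|\f|$ over $|z|=r$, and put $X(r)=J(r)+\frac\alpha2\log(1-r^2)$. By \eqref{eq:moments} and Jensen's inequality, $\E e^{\beta X(r)}+\E e^{-\sigma X(r)}\lesssim1$. Define $r_k$ by $1-r_k^2=2^{-k}$. The Borel--Cantelli lemma gives $X(r_k)=O(\log k)$ almost surely. As $J$ is increasing, $J(r)\sim-\frac\alpha2\log(1-r^2)$. Jensen's formula completes the proof.
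\end{proof}

\section{At and above the threshold}\label{sec:above}

\begin{proof}[{\bf Proof of \eqref{eq:profile} for $\alpha<0$}]
We must show that $\rho_n\asymp\omega$. The upper bound is in Lemma~\ref{lem:key}. By Lemma~\ref{lem:lambda} it remains to prove the lower bound when $\delta(z)>2\kappa/n$.

The mean of $\log|(1-\bar z\zeta)/(\zeta-z)|$ over $|\zeta|=r$ is at most $\log(1/r)$, and $\omega$ is radial. So Lemma~\ref{lem:key} for $n-1$ particles gives
\[
 \E_{n-1}^{h_z}\log\frac1{|B(z)|}\lesssim\int_\D\log\frac1{|\zeta|}\,\omega(\zeta)\,dm(\zeta)
 \lesssim1+\int_0^\infty\frac{y^{a+1}\,dy}{(1+y)^{\beta/2}} .
\]
The last integral is finite because $\beta/2>a+2$. By Jensen's inequality $\E_{n-1}^{h_z}|B(z)|^\beta\gtrsim1$, and \eqref{eq:rho} finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:profile} for $\alpha=0$}]
Let $\Pi=\sum_j\delta(z_j)$. It is enough to show that $\Pi\to\infty$ in probability. Indeed, the identity
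\[
 1-\Big|\frac{z-\zeta}{1-\bar\zeta z}\Big|^2=\frac{\delta(z)\delta(\zeta)}{|1-\bar\zeta z|^2}
\]
gives $|B(z)|^2\le\exp(-\delta(z)\Pi/4)$. Also $\lambda_n\asymp1$, so
\[
 \rho_n(z)\lesssim\delta(z)^a\big(\E_{n-1}q(z)^{2\beta}\big)^{1/2}\big(\E_{n-1}|B(z)|^{2\beta}\big)^{1/2}.
\]
By Lemma~\ref{lem:gauss}, this then tends to zero uniformly on compact sets.

Suppose instead that $\P_n(\Pi\le A)\ge\varepsilon$ for fixed $A,\varepsilon>0$ and infinitely many $n$. We work with these $n$, and let constants depend on $A$ and $\varepsilon$. We shall find so many particles at every distance from the wall that $\Pi$ cannot stay bounded.

Fix a smooth $F:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,A+1]$ and to $0$ on $[A+2,\infty)$. Let $z$ satisfy $n^{-1/4}\le x=\delta(z)\le1/2$. Choose a smooth $\psi$ with values in $[0,1]$, equal to $1$ on $D(z,x/8)$, supported in $D(z,x/4)$, and with $|\nabla\psi|\lesssim1/x$. Put $T=\sum_j\psi(z_j)$, so that $T\le N(z)$.

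\vspace{1mm}
\noindent{\bf In the field $-h_z$:} Adding a particle increases $\Pi$ by at most $1$. So by \eqref{eq:insert}, Lemma~\ref{lem:gauss} and the subharmonicity of $|p|^\beta$,
\begin{align*}
 \E_{n+1}^{-h_z}[TF(\Pi)]&\gtrsim x^{a-\beta}x^{\beta/2}\int_{D(z,x/8)}\E_n\big[q(z)^{-\beta}|p(\zeta)|^\beta;\ \Pi\le A\big]\,dm(\zeta)\\
 &\gtrsim\E_n\big[|B(z)|^\beta;\ \Pi\le A\big].
\end{align*}
Here we used $a+2-\beta/2=0$. The mean of $\log|B|$ over the circle through $z$ is $\sum_j\log\max\{|z|,|z_j|\}\ge-C\Pi$. By rotation invariance and Jensen's inequality, the last expectation is at least $\varepsilon e^{-C\beta A}$.

The second moment of $T$ is bounded, by Lemma~\ref{lem:crowd}. We can therefore truncate $T$ at a large constant level. That is, there is a fixed smooth bounded $G$, with bounded derivative and $0\le G(y)\le y$ for $y\ge0$, such that
\[
 \Phi=G(T)F(\Pi)\qquad\text{satisfies}\qquad\E_{n+1}^{-h_z}\Phi\gtrsim1 .
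\]

\noindent{\bf Removing the field:} Write $z=|z|e$, and for $0\le r\le|z|$ consider the field $-h_{re}$. By \eqref{eq:dlogq},
\[
 \Big|\frac d{dr}\E_{n+1}^{-h_{re}}\Phi\Big|\le\beta\,\big|\operatorname{Cov}(M(r\bar e),\Phi)\big|,
\]
the covariance being taken in that field. Apply Lemma~\ref{lem:ward} at $w=r\bar e$, once with $\Phi$ and once with the constant $1$. Since $\delta(w)\ge x$, \eqref{eq:vbounds} gives $|\cD T|\lesssim N(z)x^{-2}$ and $|\cD\Pi|\lesssim\Pi x^{-2}$. Hence $|\cD\Phi|\lesssim(1+N(z))x^{-2}$, and the covariance is
\[
 O\big(\log^2n/(nx^2)\big)=O(n^{-1/2}\log^2n).
\]
As $h_0=0$, we conclude that for large $n$,
\[
 \E_{n+1}[N(z)F(\Pi)]\ge\E_{n+1}\Phi\gtrsim1 .
\]

Integrate this inequality against $\delta(z)^{-1}dm(z)$ over $n^{-1/4}\le\delta(z)\le1/2$. A particle $z_j$ is counted by $N(z)$ only if $\delta(z)\asymp\delta(z_j)$ and $|z-z_j|\lesssim\delta(z_j)$. Thus $\int N(z)\delta(z)^{-1}dm(z)\lesssim\Pi$, and we get $\E_{n+1}[\Pi F(\Pi)]\gtrsim\log n$. This is impossible, since $\Pi F(\Pi)\le A+2$.
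\end{proof}

The last assertion of Theorem~\ref{thm:profile} now follows. For $\alpha\le0$ the expected number of particles in a fixed closed disk tends to zero. For $\alpha>0$ it is bounded below, and the second moment is bounded above by Lemma~\ref{lem:crowd}.

\section{Proof of Lemma~\ref{lem:crowd}}\label{sec:crowd}

The argument is a variant of the isotropic averaging of Thoma \cite{Th}. We may take $k\ge2$. For $n\ge k$, the $k$-point intensity of $\P_n^h$ has the form
\[
 \prod_{i\le k}\delta(\zeta_i)^a\prod_{i<j\le k}|\zeta_i-\zeta_j|^\beta\,F(\zeta_1,\dots,\zeta_k).
\]
The function $F$ is nonnegative and subharmonic in each variable, being an integral of exponentials of such functions.

Let $R=\delta(z)/4$ and $0<\eta<1/4$. Let $N_\eta(z)$ be the number of particles in $D(z,\eta R)$, and put
\[
 \Sigma=\sup_{z\in\D}\E_n^hN_\eta(z)^k\le n^k .
\]
The constants below depend on $k$ but not on $\eta$.

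Choose $k$ annuli $A_1,\dots,A_k$ centred at $z$, inside $\{R/2<|\zeta-z|<R\}$, with widths and mutual distances at least $R/(4k)$. Bounding a subharmonic function by its Poisson integral, one variable at a time, gives
\[
 \sup_{D(z,\eta R)^k}F\lesssim R^{-2k}\int_{A_1\times\cdots\times A_k}F .
\]
Points in different annuli are at distance at least $R/(4k)$, while points of $D(z,\eta R)$ are at distance at most $2\eta R$. Also $\delta\asymp R$ on $D(z,R)$. Writing $N_\eta=N_\eta(z)$, we therefore have
\[
 \E_n^h\big[N_\eta(N_\eta-1)\cdots(N_\eta-k+1)\big]\lesssim\eta^{2k+\beta k(k-1)/2}\,\E_n^hN(z)^k .
\]
The disk $D(z,R)$ is covered by $O(\eta^{-2})$ disks of the form $D(z',\eta\delta(z')/4)$. Hence $\E_n^hN(z)^k\lesssim\eta^{-2k}\Sigma$, and so
\[
 \Sigma\lesssim1+\eta^{\beta k(k-1)/2}\,\Sigma .
\]
Taking $\eta$ to be a small constant gives $\Sigma\lesssim1$, and then $\E_n^hN(z)^k\lesssim1$.

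In the same way $\delta^{-a}\rho_n^h$ is subharmonic. Its sub-mean value property on $D(z,R)$ gives $\rho_n^h(z)\lesssim R^{-2}\E_n^hN(z)\lesssim\delta(z)^{-2}$. \qed

\section{Proof of Lemma~\ref{lem:ward}}\label{sec:ward}

We integrate by parts along a vector field. This method goes back to Johansson \cite{Jo} for log-gases, and was developed in the plane by Ameur, Hedenmalm and Makarov \cite{AHM}, among others. To avoid losing powers of $\log n$, we test the resulting identity against its own main term, as Bourgade, Mody and Pain \cite{BMP} do on the line. Our field is tangent to the wall and conformal outside one small disk, and by Lemma~\ref{lem:crowd} that disk holds few particles.

Expectations and norms $\|\cdot\|_k$ in this section refer to $\P_n^h$.

\vspace{2mm}
\noindent{\bf The vector field:} Let $w\in\D$ be arbitrary for now. Put $x=\delta(w)$, $s(z)=|1-wz|$, $s_j=s(z_j)$ and $\delta_j=\delta(z_j)$. Then $s\ge x/2$ and $s\ge\delta/2$. Let
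\[
 U=D(\bar w,x/16),\qquad U'=D(\bar w,x/8).
\]
On $U'$ we have $s\asymp\delta\asymp x$, and outside $D(\bar w,x/32)$ we have $|\bar z-w|\asymp s(z)$. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $D(\bar w,x/32)$ and to $1$ outside $U$, with $|\nabla\chi|\lesssim1/x$. Define
\[
 b(z)=\frac z{1-wz},\qquad g(z)=\frac{\chi(z)}{\bar z-w},\qquad v=zb,\qquad\tilde v=-1-wg .
\]
For $w=0$, the field $z^2\partial-\bar\partial$ is a complex combination of generators of automorphisms of $\D$. Outside $U$ one computes
\begin{equation}\label{eq:outside}
 g-b=\frac{\delta}{(\bar z-w)(1-wz)},\qquad \bar\partial g=-g^2,\qquad v\bar z+\tilde vz=\delta\,b\,\tilde v .
\end{equation}
On $U'$ we have $|b|+|g|\lesssim x^{-1}$ and $|\nabla g|\lesssim x^{-2}$. Hence everywhere
\begin{equation}\label{eq:gb}
 g=b+O(\delta/s^2),\qquad |v|+|\tilde v|\lesssim1/s,\qquad |v\bar z+\tilde vz|\lesssim\delta/s^2 .
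\end{equation}
This proves \eqref{eq:vbounds}.

Now integrate $\cD\Phi$ by parts against the density of $\P_n^h$, which is locally in $W^{1,1}$. By \eqref{eq:gb}, the flux through $|z_j|=r$ is $O((1-r)^{a+1})$, and it vanishes as $r\to1$. We obtain
\begin{equation}\label{eq:ward}
 \E[\cA\Phi]=-\E[\cD\Phi],
\end{equation}
where
\begin{align*}
 \cA={}&\frac\beta2\sum_{i<j}\Big[\frac{v(z_i)-v(z_j)}{z_i-z_j}+\frac{\tilde v(z_i)-\tilde v(z_j)}{\bar z_i-\bar z_j}\Big]\\
 &+\sum_j\Big[\partial v+\bar\partial\tilde v-a\,\frac{v\bar z+\tilde vz}{\delta}\Big](z_j)+\sum_j\big[v\,\partial h+\tilde v\,\bar\partial h\big](z_j).
\end{align*}

\noindent{\bf The main term of $\cA$:} Put
\[
 Y(w)=\sum_j\frac{\delta_j}{s_j^2},\qquad M^*=\sup_{|w'-w|\le x/16}|M'(w')| .
\]
We omit the argument of $M$, $M'$, $M_h$ and $Y$ when it is $w$. We claim that for every field and every configuration,
\begin{equation}\label{eq:A}
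 \cA=\frac\beta2\big(n(M-M_h)+wM^2\big)+\cE,
\end{equation}
where
\begin{equation}\label{eq:E}
 |\cE|\lesssim(|M|+Y+xM^*)\Big(Y+\frac1x\Big)+\frac1x\sum_{k=1}^2\big(|M(\bar u_k)|+Y(\bar u_k)\big).
\end{equation}
We shall use repeatedly that $\sum_jb(z_j)=M$, that $\sum_jb(z_j)^2=M'$, that $\sum_j\delta_j/s_j^3\le2Y/x$, and that
\begin{equation}\label{eq:divided}
 \sum_j\frac{z_j^2}{(1-wz_j)(1-w'z_j)}=\frac{M(w)-M(w')}{w-w'} .
\end{equation}
The right side of \eqref{eq:divided} is read as $M'$ when $w'=w$. We take the terms of $\cA$ one at a time.

\begin{enumerate}
\item \emph{Pairs, holomorphic part.} The difference quotient of $v$ is $b(z_i)+b(z_j)+wb(z_i)b(z_j)$. Its sum over $i<j$ is
\[
 (n-1)M+\frac w2(M^2-M').
\]

\item \emph{Pairs, antiholomorphic part.} Write $g_i=g(z_i)$. The difference quotient of $\tilde v$ is $wg_ig_j-wJ_{ij}$, where
\[
 J_{ij}=\frac{g_i-g_j}{\bar z_i-\bar z_j}+g_ig_j .
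\]
By \eqref{eq:gb},
\[
 \sum_{i<j}g_ig_j=\tfrac12M^2+O\big(|M|Y+Y^2+M^*+Y/x\big).
\]
The term $J_{ij}$ vanishes unless one of the two points is in $U$. The number of particles in $U'$ is $O(xY)$, and $J_{ij}=O(x^{-2})$ if both points are in $U'$. Such pairs contribute $O(Y^2)$.

Now let $z_i\in U$ and $z_j\notin U'$, and put $w'=\bar z_i$. Then $|\bar z_j-w'|\asymp|1-w'z_j|\asymp s_j$. The first identity in \eqref{eq:outside}, at $w$ and at $w'$, gives
\[
 J_{ij}=\frac{1-\chi(z_i)}{(\bar z_j-w)(\bar z_j-w')}=\frac{(1-\chi(z_i))\,z_j^2}{(1-wz_j)(1-w'z_j)}+O(\delta_j/s_j^3).
\]
For $z_j\in U'$, the last fraction is itself $O(\delta_j/s_j^3)$. So by \eqref{eq:divided}, the sum of $J_{ij}$ over $z_j\notin U'$ is $O(M^*+Y/x)$. Summing over $z_i\in U$, we find $\sum_{i<j}J_{ij}=O(xYM^*+Y^2)$.

\item \emph{One-body terms.} We have $\partial v=2b+wb^2$. By \eqref{eq:outside} and \eqref{eq:gb},
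\[
 \bar\partial\tilde v=wb^2+O(\delta/s^3),\qquad \frac{v\bar z+\tilde vz}\delta=-b-wb^2+O(\delta/s^3).
\]
These terms contribute $O(|M|+M^*+Y/x)$.

\item \emph{The field.} Consider one summand $h=t\log|1-\bar uz|$, and put $s'=|1-\bar uz|$. Then
\[
 v\,\partial h+\tilde v\,\bar\partial h=-\frac t2\,\frac{\bar uz^2}{(1-wz)(1-\bar uz)}-\frac t2\,\frac{u\tilde v}{1-u\bar z}.
\]
Use \eqref{eq:divided}, treating separately the cases $|w-\bar u|\le x/16$ and $|w-\bar u|>x/16$. The first term sums to $O(M^*+(|M|+|M(\bar u)|)/x)$.

For the second term, $-\tilde v=(1-wz)^{-1}+O(\delta/s^2)$, and
\[
 \frac{1-wu}{(1-wz)(1-u\bar z)}=1+wb+\frac{u\bar z}{1-u\bar z}-\frac{wu\,\delta}{(1-wz)(1-u\bar z)} .
\]
Both $s$ and $|1-wu|$ are at least $x/2$, and $\delta/(ss')\le\delta/s^2+\delta/s'^2$. So the second term sums to
\[
 \frac t2\,\frac{nu}{1-wu}+O\Big(\frac{|M|+|M(\bar u)|+Y+Y(\bar u)}x\Big).
\]
The main terms for the two summands of $h$ add up to $-\frac\beta2nM_h$.
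\end{enumerate}
Adding the four contributions proves \eqref{eq:A} and \eqref{eq:E}.

\vspace{2mm}
\noindent{\bf A first bound on $M$:} Put
\[
 Q(w)=M\cdot(n+wM),\qquad S(w)=|n+wM| .
\]
The identity
\[
 2\Re(n+wM)=n+\sum_j\frac{1-|wz_j|^2}{s_j^2},
\]
together with $1-|wz_j|^2\ge\max\{x,\delta_j\}$, shows that each of $n$, $Y$ and $x\sum_js_j^{-2}$ is at most $2S$. Hence $xM^*\lesssim S$. Also $|M|\lesssim S$, because $|wM|\le S+n$ in general and $|M|\le2n$ for $|w|\le1/2$. Finally $S^2\le nS+|Q|$, so that $S^2\le n^2+2|Q|$.

Let $K>e$ be a constant, to be chosen, and assume that $\delta(u_k)\ge K/n$ for $k=1,2$. Define the finite number
\[
 \Theta=n^{-2}\sup\{\|Q(w)\|_2:\ \delta(w)\ge K/n\}.
\]
Until $K$ is chosen, constants do not depend on it. Let $x=\delta(w)\ge K/n$ and $\ell=\log(nx)\ge1$. Then
\[
 \|S(w)\|_4^2\lesssim n^2(1+\Theta),
\]
and the same bound holds at $\bar u_1$ and $\bar u_2$.

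The particles with $\delta_j\le1/n$ contribute at most $2S/(nx)$ to $Y$. The function $\delta/s^2$ changes by a bounded factor on each disk $D(z,\delta(z)/4)$. So the remaining particles contribute at most a constant times $\int_{\delta>1/(2n)}N\,\delta^{-1}s^{-2}\,dm$. The mean of $s^{-2}$ over a circle about the origin is $O(1/(x+\delta))$. By Minkowski's inequality and Lemma~\ref{lem:crowd},
\begin{equation}\label{eq:Y}
 \|Y\|_4\lesssim\frac{\sqrt{1+\Theta}}x+\int_{1/(2n)}^1\frac{dy}{y(x+y)}\lesssim\sqrt{1+\Theta}\,\frac\ell x .
\end{equation}

Since $|M_h|\lesssim1/x$, \eqref{eq:A} and \eqref{eq:E} give
\[
 \Big|\cA-\frac\beta2Q\Big|\lesssim S\Big(Y+\frac1x\Big)+\frac{S(\bar u_1)+S(\bar u_2)}x .
\]
The right side has $L^2$ norm $O((1+\Theta)n\ell/x)$. Moreover,
\[
 |\cD\bar Q|\lesssim S\,|\cD\bar M|\lesssim S\sum_js_j^{-3}\lesssim S^2/x^2 .
\]
Take $\Phi=\bar Q$ in \eqref{eq:ward}. This yields
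\[
 \|Q\|_2^2\lesssim\|Q\|_2\,(1+\Theta)\frac{n\ell}x+(1+\Theta)\frac{n^2}{x^2},
\]
and hence
\[
 \|Q(w)\|_2\lesssim(1+\Theta)\frac{n\ell}x .
\]

Divide by $n^2$ and take the supremum over $w$. We get $\Theta\le C(1+\Theta)K^{-1}\log K$. Now fix $K$ so large that this forces $\Theta\le1$. Since $|M|\le2|Q|/n$, the last display and \eqref{eq:Y} give
\begin{equation}\label{eq:first}
 \|M(w)\|_2+\|Y(w)\|_2\lesssim\frac{\log(n\delta(w))}{\delta(w)}\qquad\text{whenever }\delta(w)\ge K/n .
\end{equation}

\noindent{\bf Conclusion:} Let $\kappa_0=2K$, and let $w$ and $h$ be as in the lemma. Then $\delta(u_k)\ge x\ge2K/n$, so \eqref{eq:first} is available. Since $y^{-1}\log y$ decreases for $y>e$, it bounds the $L^2$ norms of $M$ and $Y$ by $O(\ell/x)$ at $w$, $\bar u_1$ and $\bar u_2$. It does the same on the circle $|w'-w|=x/8$, where $3x/4\le\delta(w')\le5x/4$. Cauchy's formula on that circle gives $\|M^*\|_2\lesssim\ell/x^2$.

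By \eqref{eq:E} and the Cauchy--Schwarz inequality,
\[
 \|\cE\|_1+\|M^2\|_1\lesssim\ell^2/x^2 .
\]
Insert \eqref{eq:A} into \eqref{eq:ward} and divide by $\beta n/2$. This is the inequality claimed in Lemma~\ref{lem:ward}. \qed

\section{Concluding remarks}

Three questions are left open by our arguments.
\begin{enumerate}
\item For $\beta<2a+4$, does $\f_n$ converge without passing to a subsequence? Is the limiting zero set invariant under the automorphisms of the disk? If it is, then \eqref{eq:count} and Lemma~\ref{lem:crowd} force its intensity to be exactly $\alpha/(\pi\delta^2)$. For each $\alpha>0$, one would then have a family of invariant processes with this intensity, indexed by $\beta>2/(\alpha+1)$, which is determinantal at $\beta=2$.

\item How fast does the disk empty at $\beta=2a+4$? We expect $\rho_n(0)$ to be of order $1/\log n$, but have proved only that it tends to zero.

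\item Is there a similar transition for the weakly confined gases of \cite{BG,BGNW}, and for hard walls of other shapes? Our proofs use the rotation invariance of the disk in several places.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AHM} Y. Ameur, H. Hedenmalm and N. Makarov. Random normal matrices and Ward identities. \emph{Ann. Probab.} 43 (2015).

\bibitem{AS} S. Armstrong and S. Serfaty. Local laws and rigidity for Coulomb gases at any temperature. \emph{Ann. Probab.} 49 (2021).

\bibitem{BBNY} R. Bauerschmidt, P. Bourgade, M. Nikula and H.-T. Yau. The two-dimensional Coulomb plasma: quasi-free approximation and central limit theorem. \emph{Adv. Theor. Math. Phys.} 23 (2019).

\bibitem{BMP} P. Bourgade, K. Mody and M. Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390 (2022).

\bibitem{BG} R. Butez and D. Garc\'ia-Zelada. Extremal particles of two-dimensional Coulomb gases and random polynomials on a positive background. \emph{Ann. Appl. Probab.} 32 (2022).

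\bibitem{BGNW} R. Butez, D. Garc\'ia-Zelada, A. Nishry and A. Wennman. Universality for outliers in weakly confined Coulomb-type systems. arXiv preprint (2021).

\bibitem{HKZ} H. Hedenmalm, B. Korenblum and K. Zhu. \emph{Theory of Bergman Spaces}. Springer, 2000.

\bibitem{Jo} K. Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91 (1998).

\bibitem{JV} K. Johansson and F. Viklund. Coulomb gas and the Grunsky operator on a Jordan domain with corners. arXiv preprint (2023).

\bibitem{KK} R. Killip and R. Kozhan. Matrix models and eigenvalue statistics for truncations of classical ensembles of random unitary matrices. \emph{Comm. Math. Phys.} 349 (2017).

\bibitem{Kr} M. Krishnapur. From random matrices to random analytic functions. \emph{Ann. Probab.} 37 (2009).

\bibitem{LS} T. Lebl\'e and S. Serfaty. Fluctuations of two dimensional Coulomb gases. \emph{Geom. Funct. Anal.} 28 (2018).

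\bibitem{LRY} E. H. Lieb, N. Rougerie and J. Yngvason. Local incompressibility estimates for the Laughlin phase. \emph{Comm. Math. Phys.} 365 (2019).

\bibitem{PV} Y. Peres and B. Vir\'ag. Zeros of the i.i.d.\ Gaussian power series: a conformally invariant determinantal process. \emph{Acta Math.} 194 (2005).

\bibitem{ST} L. \v{S}amaj and E. Trizac. Counter-ions at charged walls: two-dimensional systems. \emph{Eur. Phys. J. E} 34 (2011).

\bibitem{Th} E. Thoma. Overcrowding and separation estimates for the Coulomb gas. \emph{Comm. Pure Appl. Math.} 77 (2024).

\bibitem{ZS} K. \.Zyczkowski and H.-J. Sommers. Truncations of random unitary matrices. \emph{J. Phys. A} 33 (2000).

\end{thebibliography}

\end{document}
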